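\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Keller--Osserman criterion for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $(-\Delta)^\al u+h(u)=f$ in a bounded $C^2$ domain $\Omega$, with $u=0$ outside $\Omega$, for an arbitrary continuous nondecreasing $h$ with $h(0)=0$. We give necessary and sufficient conditions for the existence of a solution that blows up at the boundary, and of one that blows up faster than $\mathrm{dist}(x,\partial\Omega)^{\al-1}$. For convex $h$ we also characterize the uniqueness of the latter. The conditions refer to one first order ordinary differential equation, which depends neither on the domain nor on the dimension. They become explicit integral tests for a class containing all regularly varying $h$. For every $h$, a maximal solution exists if and only if $\int^\infty h(s)^{-1/(1+2\al)}ds<\infty$.
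\end{abstract}

\maketitle

\section{Introduction}

A theorem of Keller \cite{K} and Osserman \cite{O} settles, for a general nondecreasing absorption $h$, whether the equation $-\Delta u+h(u)=0$ has a solution tending to infinity at the boundary of a smooth bounded domain. The answer is read from the ordinary differential equation $u''=h(u)$, and the same condition gives an upper bound valid for all solutions. Our aim is to prove the corresponding theorem for
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
(-\Delta)^\al u+h(u)=f &\mbox{in }\Omega,\\[1mm]
u=0 &\mbox{in }\Omega^c.
\end{array}\right.
\end{equation}
Throughout, $\al\in(0,1)$, $\Omega\subset\R^N$ is a bounded $C^2$ domain, $N\ge2$, and
$$
(-\Delta)^\al u(x)=\mathrm{P.V.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2\al}}\,dy,\quad
d(x)=\mathrm{dist}(x,\partial\Omega),\quad p^*=\frac{1+\al}{1-\al}.
$$
Solutions belong to $C(\Omega)\cap L^1(\Omega)$ and satisfy the equation in the sense of distributions. A solution is \emph{large} if $u\to+\infty$ at $\partial\Omega$. There are $\al$-harmonic functions comparable to $d^{\al-1}$, so a second notion is needed: following \cite{A2}, a solution is \emph{very large} if $d^{1-\al}u\to+\infty$ at $\partial\Omega$.

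After the work of Felmer and Quaas \cite{FQ} on explosive exterior data, Chen, Felmer and Quaas \cite[Theorem 1.1]{CFQ} studied \eqref{eq} for $h(u)=|u|^{p-1}u$. For $1+2\al<p<p^*$ they found a solution comparable to $d^{-2\al/(p-1)}$, unique among solutions with this rate if $f\ge0$. Their non-existence results also concern solutions comparable to a power of $d$. The critical rate, defined implicitly in \cite{CFQ}, was identified as $\al-1$ in \cite{CHW}. For the ball see also \cite{BB}.

For general $h$, sufficient conditions have been found. Large solutions comparable to $d^{\al-1}$ exist if
\begin{equation}\label{SC}
\int^{\infty}\frac{h(s)}{s^{1+p^*}}\,ds<\infty;
\end{equation}
see Abatangelo \cite{A1} and Chen, Hajaiej and Wang \cite{CHW}. The latter paper also shows that powers $p\le1+2\al$ admit no very large solution, and that large solutions need not be comparable to any power of $d$. Abatangelo \cite{A2} considered very large solutions under \eqref{SC} and
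\begin{equation}\label{Ab}
1<q_1\le\frac{sh'(s)}{h(s)}\le q_2,\qquad \int^\infty\Big(\frac{s}{h(s)}\Big)^{\frac1{2\al}}ds<\infty,
\end{equation}
and conjectured that the first requirement can be dropped. Chowdhury, Vondra\v cek and Wagner \cite{CVW} extended his construction to subordinate Laplacians. They observed that it needs more than the second requirement, and assumed that the integral over $(s,\infty)$ is $O\big(s(s/h(s))^{1/(2\al)}\big)$.

We give conditions that are both necessary and sufficient, and we assume no two-sided rate for the solutions. Our standing hypotheses are:
\begin{itemize}
\item[(H1)] $h:\R\to\R$ is continuous and nondecreasing, and $h(0)=0$.
\item[(H2)] $f$ is continuous in $\Omega$ and $d^{2\al}f$ is bounded.
\end{itemize}
The role of $u''=h(u)$ is taken by the first order equation
\begin{equation}\label{ode}
m'(r)+r^{2\al}h(m'(r))=\al\,\frac{m(r)}{r},\qquad r>0.
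\end{equation}
One may think of $m(r)$ as the mass of $u$ in the strip $\{d<r\}$, per unit area of the boundary. Each value $m(1)>0$ determines one positive solution.

\begin{defi}
A \emph{profile} is a positive solution of \eqref{ode} with $m(0^+)=0$. It is \emph{fast} if $r^{1-\al}m'(r)\to\infty$ as $r\to0^+$.
\end{defi}

\begin{teo}\label{T1}
Assume (H1) and (H2).

\noindent{\bf Existence}: For every profile $m$, problem \eqref{eq} has a large solution with
\begin{equation}\label{rate}
C^{-1}m'(Cd)\le u\le C\,m'(d/C)\quad\mbox{near }\partial\Omega,
\end{equation}
where $C$ depends only on $\Omega$ and $\al$. If $m$ is fast, then $u$ is very large.

\noindent{\bf Uniqueness}: Suppose that $h$ is convex on $[0,\infty)$ and that a fast profile exists. Then the very large solution is unique if and only if the fast profile is unique.

\noindent{\bf Nonexistence}: If there is no profile, every solution of \eqref{eq} is bounded from above. If there is no fast profile, no solution is very large.
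\end{teo}

Thus large solutions exist exactly when profiles do, and very large solutions exactly when fast profiles do. For the a priori bound there is an integral test, valid for all $h$.

\begin{teo}[Keller--Osserman bound]\label{T2}
Assume (H1) and (H2). If
\begin{equation}\label{KO}
\int^{\infty}h(s)^{-\frac1{1+2\al}}\,ds<\infty,
\end{equation}
then \eqref{eq} has a maximal solution, that is, one lying above all the others. If \eqref{KO} fails, there is a sequence of solutions tending to $+\infty$ at every point of $\Omega$.
\end{teo}

Theorem \ref{T1} also reduces to integral tests, unless the growth of $h$ oscillates across the whole range of exponents between $1+2\al$ and $p^*$. Consider the following hypotheses, where $h(s_0)>0$ and the inequalities are required for all $\lambda\ge1$ and $s\ge s_0$.
\begin{itemize}
\item[(H3)] $h(\lambda s)\ge c\lambda^qh(s)$ for some $c>0$ and $q>1+2\al$.
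\item[(H3$^*$)] $h(\lambda s)\le C\lambda^qh(s)$ for some $C>0$ and $q<p^*$.
\end{itemize}
Since $1+2\al<p^*$, every regularly varying $h$ satisfies at least one of them.

\begin{teo}[Integral tests]\label{T3}
Assume (H1) and (H2).
\begin{itemize}
\item[i)] If \eqref{SC} and \eqref{KO} hold, there is a very large solution.
\item[ii)] Assume (H3) or (H3$^*$). Then a large solution exists if and only if \eqref{SC} holds, and a very large solution exists if and only if both \eqref{SC} and \eqref{KO} hold. The very large solution is unique if $h$ is convex on $[0,\infty)$.
\item[iii)] There is a convex $h$ for which \eqref{SC} and \eqref{KO} both fail and there are infinitely many very large solutions.
\end{itemize}
\end{teo}

\begin{remark}
Part i) removes the first requirement in \eqref{Ab}, with \eqref{KO} in place of the second. This replacement cannot be avoided. For
$$h(s)=s_+^{1+2\al}\log^\gamma(e+s_+),\qquad \gamma>0,$$
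conditions \eqref{SC} and \eqref{Ab} hold when $\gamma>2\al$, whereas by ii) a very large solution exists if and only if $\gamma>1+2\al$. So the conditions stated in the arXiv version of \cite{A2} are not sufficient. The condition of \cite{CVW} holds for none of these functions.
\end{remark}

Finally we return to the equation of \cite{CFQ}. For $1+2\al<p<p^*$ put $\tau=-\frac{2\al}{p-1}\in(-1,\al-1)$ and define $A_p>0$ by
$$
A_p^{p-1}=\int_{\R^{N-1}}\frac{dz}{(1+|z|^2)^{\frac{N+2\al}2}}
\int_0^\infty\frac{\chi_{(0,1)}(t)|1-t|^\tau+(1+t)^\tau-2}{t^{1+2\al}}\,dt .
$$
The last integral is positive for such $\tau$ by \cite[Proposition 3.1]{CFQ} and \cite{CHW}.

\begin{teo}[Powers]\label{T4}
Let $h(u)=|u|^{p-1}u$.
\begin{itemize}
\item[i)] If $p\ge p^*$ and (H2) holds, then \eqref{eq} has exactly one solution, and it is bounded.
\item[ii)] If $1+2\al<p<p^*$ and (H2) holds, then there is exactly one very large solution. It is maximal, and $d^{-\tau}u\to A_p$ at $\partial\Omega$.
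\item[iii)] Let $1+2\al<p<p^*$. Instead of (H2), assume only that $f$ is continuous, $f_+=O(d^{\tau p})$ and $f_-=o(d^{\tau p})$ at $\partial\Omega$. Then exactly one solution satisfies $\liminf_{x\to\partial\Omega}d^{-\tau}u>0$.
\end{itemize}
\end{teo}

\begin{remark}
The growth conditions in iii) are those of \cite{CFQ}, where existence is proved. What is new there is that uniqueness needs neither $f\ge0$ nor an upper bound on $u$. We do not classify the large solutions that are not very large, and we do not treat uniqueness for non-convex $h$.
\end{remark}

Section \S2 collects the tools and the basic properties of \eqref{ode}. Section \S3 contains the main construction, which turns solutions of \eqref{ode} into super and sub-solutions of \eqref{eq}, and two a priori estimates. Existence, uniqueness and non-existence are proved in Sections \S4, \S5 and \S6.

\section{Preliminaries}

We write $L=-(-\Delta)^\al$ and $\beta=1/(1+2\al)$, and we extend functions on $\Omega$ by zero. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants. For $R>0$ let
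$$
P_R[w](x)=\int_{\R^N}\frac{w(y)\,dy}{(R+|x-y|)^{N+2\al}} .
$$
Since $\Omega$ is $C^2$, the set $\{y\in\Omega:d(y)<r\}$ meets a ball of radius $R$ in measure at most $C\min\{r,R\}R^{N-1}$. For $r\le d(x)$, the set $\{y\in\Omega:r/2<d(y)<r\}$ meets $B_{2d(x)}(x)$ in measure at least $c\,r\,d(x)^{N-1}$. Hence, for every nonincreasing $\psi\ge0$ and every $x\in\Omega$,
\begin{gather}
P_R[\psi(d)](x)\le CR^{-1-2\al}\int_0^R\psi(r)\,dr,\label{G1}\\
P_{d(x)}[\chi_{\{r/2<d<r\}}](x)\ge c\,r\,d(x)^{-1-2\al}\quad\mbox{if }r\le d(x).\label{G2}
\end{gather}
We also have $-L\chi_\Omega\asymp d^{-2\al}$ in $\Omega$.

We use the following known fact, see \cite{A1} or \cite[Section 2]{CHW}: there is a function $H$, smooth in $\Omega$ and zero outside, with
$$
LH=0\quad\mbox{and}\quad H\asymp d^{\al-1}\quad\mbox{in }\Omega .
$$
Differentiating the Poisson formula in $B_{d(x)/2}(x)$ gives $|D^jH|\le Cd^{-j}H$ for $j=1,2$.

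Let $X$ be the space of $w\in C(\Omega)\cap L^1(\Omega)$ for which the distribution $Lw$ is a continuous function in $\Omega$. A \emph{sub-solution} is a $w\in X$ with $Lw\ge h(w)-f$. A \emph{super-solution} satisfies the opposite inequality.

\begin{lemma}\label{MP}
Let $w\in C(\Omega)\cap L^1(\Omega)$.

$(i)$ If $w$ attains a positive global maximum at $x\in\Omega$ and $Lw$ is continuous near $x$, then
$$
Lw(x)\le\int_{\R^N}\frac{w(y)-w(x)}{|x-y|^{N+2\al}}\,dy\le -c\,w(x)d(x)^{-2\al}.
$$

$(ii)$ (Kato's inequality) If $w\in X$, then $Lw_+\ge\chi_{\{w>0\}}Lw$ in $\mathcal D'(\Omega)$.
\end{lemma}

\begin{proof}
Let $w_\ep$ be a mollification of $w$. Then $Lw_\ep\to Lw$ locally uniformly where $Lw$ is continuous. For (i), take a smooth $\zeta\ge0$ that vanishes only at $x$ and is constant outside a ball. The function $w_\ep-\zeta$ has global maxima $x_\ep\to x$, at which the integrand defining $L(w_\ep-\zeta)$ is nonpositive. Apply Fatou's lemma, then replace $\zeta$ by $\lambda\zeta$ and let $\lambda\to0$.

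For (ii), use $L\Phi(w_\ep)\ge\Phi'(w_\ep)Lw_\ep$ for smooth convex $\Phi$ with $\Phi(0)=0$ and $0\le\Phi'\le\chi_{(0,\infty)}$. Let $\ep\to0$ and then $\Phi'\uparrow\chi_{(0,\infty)}$.
\end{proof}

By (i), a sub-solution that lies below a super-solution near $\partial\Omega$ does so in all of $\Omega$. We refer to this as the comparison principle.

\begin{teo}\label{SS}
Assume (H1) and let $f\in C(\Omega)$. If $W\le U$ are a sub-solution and a super-solution, there is a solution $u$ with $W\le u\le U$. It can be chosen above every sub-solution that lies below $U$.
\end{teo}

\begin{proof}
Exhaust $\Omega$ by smooth domains $D_n\Subset\Omega$. Let $h_n$ be the continuous function that equals $h$ on $[\min_{\bar D_n}W,\max_{\bar D_n}U]$ and is constant on either side. The Green operator of $D_n$ maps $L^\infty(D_n)$ boundedly into $C^\al(\R^N)$ \cite{RS}. So Schauder's theorem gives $z_n\in C(\R^N)$, zero outside $D_n$, with $Lz_n=h_n(U+z_n)-f-LU$ in $D_n$.

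Put $u_n=U+z_n$. Lemma \ref{MP} gives $W\le u_n\le U$, so $h_n(u_n)=h(u_n)$ in $D_n$. The same lemma shows that $u_n$ lies above every sub-solution below $U$. The interior H\"older estimate \cite{RS} bounds a local H\"older norm of $u_n$ by $\|u_n\|_{L^1}$ and local bounds for $u_n$ and $Lu_n$. Hence a subsequence converges locally uniformly, and by domination in $L^1$, to the required solution.
\end{proof}

\begin{lemma}\label{red}
Assume (H1) and (H2). There is an order preserving bijection between the solutions of \eqref{eq} and those of the same problem with $f=0$. Corresponding solutions differ by at most a fixed constant.
\end{lemma}

\begin{proof}
Choose $B$ with $|f|\le-BL\chi_\Omega$. If $u$ solves one of the two problems, then $u-B\chi_\Omega$ and $u+B\chi_\Omega$ are a sub and a super-solution of the other, and Theorem \ref{SS} gives a solution between them. If $u_1,u_2$ solve the same problem and $u_1-u_2$ is bounded above, comparison gives $u_1\le u_2+\ep H$ for all $\ep>0$, so $u_1\le u_2$. Thus the correspondence is well defined, bijective and monotone.
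\end{proof}

\emph{From now on $f=0$, except in the proof of Theorem \ref{T4}.}

We turn to \eqref{ode}. The map $s\mapsto s+r^{2\al}h(s)$ has an increasing $1$-Lipschitz inverse that vanishes at $0$. So there is a unique solution on $(0,\infty)$ for each value of $m(1)$, and both $m(r)$ and $m'(r)$ are continuous increasing functions of $m(1)$. For a positive solution put
$$
v=m',\qquad g=r^{-1-2\al}(\al m-rv)=h(v).
$$
As $0<v\le\al m/r$, the function $m$ increases and $r^{-\al}m$ does not increase. The equation then shows that $v$ and $g$ are nonincreasing, that $v(0^+)=\infty$, and that
\begin{equation}\label{infty}
v(r)\to\infty\quad\mbox{as }m(1)\to\infty,\ \mbox{for each }r>0.
\end{equation}
In the variable $t=-\log r$ we set
$$
M(t)=m(r),\quad k(t)=r^{-\al}m(r),\quad a(t)=r^{1-\al}v(r),\quad b(t)=r^{1+\al}g(r).
$$
These functions are nonnegative and satisfy
\begin{equation}\label{rel}
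\begin{gathered}
k=e^{\al t}M,\qquad a+b=\al k,\qquad k'=b,\qquad M'=-e^{-\al t}a,\\
a(t)\le e^{s}a(t+s),\qquad b(t)\le e^{2s}b(t+s)\qquad(s\ge0).
\end{gathered}
\end{equation}
A profile is fast when $a(t)\to\infty$ as $t\to\infty$, and then also $k(t)\to\infty$.

\begin{lemma}\label{ODE}
$(i)$ If $h(w(r))\ge cr^{-1-2\al}$ for some nonincreasing integrable $w\ge0$ on an interval $(0,r_0)$, then \eqref{KO} holds.

$(ii)$ If \eqref{KO} fails, every positive solution of \eqref{ode} is a profile.

$(iii)$ If \eqref{KO} holds, there is a solution $\bar m\ge0$ with $\bar m(0^+)=0$ such that $m(0^+)>0$ whenever $m(1)>\bar m(1)$.
\end{lemma}

\begin{proof}
(i) For large $s$ we have $h(s)^{-\beta}\le Cr$ whenever $w(r)\le s$. So $h(s)^{-\beta}\le C|\{w>s\}|$, which is integrable in $s$.

(ii) We have $rv(r)\le m(r)-m(0^+)\to0$, and therefore
\begin{equation}\label{glim}
r^{1+2\al}g(r)\to\al\, m(0^+)\quad\mbox{as }r\to0^+.
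\end{equation}
If $m(0^+)>0$, part (i) applies to $v$.

(iii) If $0<m(r_0)\le B$, then $h(v(r))\le Br^{-1-2\al}$ on $(0,r_0)$. Hence
$$
m(r_0)-m(0^+)=\int_0^{r_0}v\le\int_0^\infty\min\{r_0,(B/h(s))^\beta\}\,ds .
$$
For fixed $B$ the right side tends to zero with $r_0$. So the solution with $m(r_0)=1$ has $m(0^+)>0$ if $r_0$ is small. Together with continuous dependence at $r_0$, the estimate also shows that the set of values $m(1)$ with $m(0^+)>0$ is open. By monotonicity this set is an interval $(\bar m(1),\infty)$.
\end{proof}

\section{The main estimates}

In this section constants depend only on $\Omega$ and $\al$, unless a subscript indicates otherwise. Our barriers are functions of $H$ rather than of $d$, so that the cancellation $LH=0$ is kept exactly. Define $\sigma$ and $\delta$ in $\Omega$ by
$$
H=e^{(1-\al)\sigma},\qquad\delta=e^{-\sigma}\asymp d .
$$
Fix $\rho\in C_c^\infty(\R)$ with $\rho\ge0$ and $\int\rho=1$. We take it positive on an interval so large that $\rho(t-\sigma)\ge c$ wherever $e^{-t}/2<d<e^{-t}$. The functions $\phi_t=H\rho(t-\sigma)$ belong to $C_c^\infty(\Omega)$, are supported where $d\asymp e^{-t}$, and vanish identically for $t$ below some $t_0$.

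Fix $\ell\ge1$ so large that $\mathrm{supp}\,\rho\subset[-\ell,\ell]$ and that, for every $x\in\Omega$, the support of $\phi_t$ lies in $\{d<d(x)/2\}$ if $t\ge\sigma(x)+\ell$, and in $\{d>2d(x)\}$ if $t\le\sigma(x)-\ell$. We also require $e^{-\ell}\delta\le d$.

For a locally bounded $\kappa$ with $\int_0^\infty|\kappa|e^{-\al t}dt<\infty$ put
$$
S\kappa=\int_\R\kappa(t)\phi_t\,dt=H\int_\R\kappa(\sigma+t)\rho(t)\,dt .
$$
This function is smooth in $\Omega$, and it is integrable because $\|\phi_t\|_{L^1}\le Ce^{-\al t}$. With $n_x(t)=e^{-(1+\al)\sigma(x)}L\phi_{\sigma(x)+t}(x)$ we have
\begin{equation}\label{LS}
LS\kappa(x)=e^{(1+\al)\sigma(x)}\int_\R\kappa(\sigma(x)+t)\,n_x(t)\,dt .
\end{equation}

\begin{lemma}\label{ker}
For each $x\in\Omega$ the kernel $n=n_x$ has these properties.

$(i)$ $\int n=0$ and $|n(t)|\le C\min\{e^{-\al t},e^{(1+\al)t}\}$. Moreover $n(t)\ge0$ for $|t|\ge\ell$, and $n(t)\ge ce^{-\al t}$ for $t\ge\ell$.

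$(ii)$ The function $\gamma(s)=\int(1-e^{(1-\al)(s-t)})_+\,n(t)\,dt$ is nonnegative. It satisfies $\gamma(s)\ge ce^{-\al s}$ for $s\ge\ell$, and $\gamma(s)\ge ce^{(1-\al)s}$ for $s\le-\ell$.
\end{lemma}

\begin{proof}
(i) Since $S1=H$, we have $\int n=0$. The bounds $\phi_t\le Ce^{(1-\al)t}$ and $|D^2\phi_t|\le Ce^{(3-\al)t}$ give $|L\phi_t|\le Ce^{(1+\al)t}$, that is, $|n(t)|\le Ce^{(1+\al)t}$. If $|t-\sigma(x)|\ge\ell$, then $\phi_t$ vanishes near $x$, so $L\phi_t(x)\ge0$. If $t\ge\sigma(x)+\ell$, then \eqref{G1} and \eqref{G2} give
$$
L\phi_t(x)\asymp P_{d(x)}[\phi_t](x)\asymp e^{-\al t}d(x)^{-1-2\al}.
$$

(ii) For $\kappa(t)=(1-e^{(1-\al)(s'-t)})_+$ with $s'\in\R$ we have $S\kappa=\Phi(H)$ in $\R^N$, where
$$
\Phi(z)=\int(z-e^{(1-\al)(s'-t)})_+\,\rho(t)\,dt
$$
is convex. Hence $L\Phi(H)\ge\Phi'(H)LH=0$, and $\gamma\ge0$. The bound for $s\ge\ell$ follows from (i). For $s\le-\ell$ we have $n\ge0$ on $(-\infty,s)$, so
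$$
\gamma(s)\ge\int(1-e^{(1-\al)(s-t)})\,n(t)\,dt=-e^{(1-\al)s}\int e^{-(1-\al)t}n(t)\,dt .
$$
The last integral is at most $-c$, because $S(e^{-(1-\al)t})$ is a positive multiple of $\chi_\Omega$ and $-L\chi_\Omega\asymp d^{-2\al}$.
\end{proof}

In particular,
\begin{equation}\label{crude}
|L\phi_t|\le Ce^{(1+\al)t},\qquad |LS\kappa|\le Cd^{-1-2\al}\int_\R|\kappa(t)|e^{-\al t}dt .
\end{equation}

The next proposition is the core of the paper. In each part $v$ and $g=h(v)$ are evaluated at the same point, which is why monotonicity of $h$ is enough.

\begin{proposition}\label{bar}
There are constants $C$ and $0<\mu<\nu$ such that the following holds for every positive solution $m$ of \eqref{ode}.

$(i)$ There is $U_m\in X$ with
$$
v(\mu\delta)\le U_m\le Cv(d/C),\qquad LU_m\le\tfrac12\,g(\mu\delta)\quad\mbox{in }\Omega .
$$

$(ii)$ If $m$ is a profile, there is $W_m=S\kappa$ with
$$
C^{-1}v(Cd)\le W_m\le v(\nu\delta),\qquad LW_m\ge g(\nu\delta)\quad\mbox{in }\Omega ,
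$$
where $\kappa\ge0$ and $\int_s^\infty\kappa(t)e^{-\al t}dt\le Cm(e^{-s})$ for all $s$.

In particular $U_m$ is a super-solution, $W_m$ is a sub-solution, and $W_m\le U_m$.
\end{proposition}

\begin{proof}
Steps 1 and 2 use only \eqref{rel}, and in Step 2 also $M(\infty)=0$. Let $T$ be a large constant. To estimate \eqref{LS} at a point $x$, we translate $k,a,b,\kappa$ by $\sigma(x)$ and redefine $M=e^{-\al t}k$. This preserves \eqref{rel} and the definitions of $\kappa$ below. So it is enough to estimate $\int\kappa n$ and $\int\kappa\rho$.

\medskip
\noindent{\bf Step 1: the upper barrier.} Let $T'=T+2\ell$ and
$$
\kappa(t)=\max\big\{2k(t)-k(t+T),\ \tfrac14e^{-\al T'}a(t+T')\big\}.
$$
The second entry is at most $k(t)/4$, so $0\le\kappa\le k$. Where the first entry is positive, $M(t+T)\le2e^{-\al T}M(t)\le M(t)/2$. Therefore, for all $t$,
$$
e^{-\al t}\kappa(t)\le2\big(M(t)-M(t+T)\big)-M'(t+T').
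$$
It follows that
\begin{equation}\label{up1}
\int_s^\infty\kappa e^{-\al t}dt\le3TM(s),\qquad
c_T\,a(T+\ell)\le\int\kappa\rho\le C_T\,a(T+3\ell).
\end{equation}
We claim that
\begin{equation}\label{up2}
\int\kappa n\le C_T\,b(T+\ell).
\end{equation}
Put $\omega=k(T+\ell)-k(-\ell)$. By \eqref{rel}, $\omega\le C_Tb(T+\ell)$. We have $\int\kappa n=\int(\kappa-k(0))n$. The integrand is nonpositive for $t\le-\ell$, and $|\kappa-k(0)|\le2\omega$ for $|t|\le\ell$. Thus
$$
\int\kappa n\le C\omega+CI_+-cI_-,\qquad I_\pm=\int_\ell^\infty(\kappa-k(0))_\pm\,e^{-\al t}dt .
$$
We compare $I_+$ and $I_-$ with
$$
I=\int_\ell^\infty Y(t)e^{-\al t}dt,\qquad Y(t)=\min\{k(t)-k(0),\,k(0)\}.
$$
Let $t_1=\inf\{t\ge\ell:k(t)\ge2k(0)\}$. On $[\ell,t_1)$ we have $\kappa-k(0)\le Y$. If $t_1<\infty$, then $k(t_1)\le2e^{\al\ell}k(0)$ and $Y=k(0)$ beyond $t_1$, so $M(t_1)\le CI$. By \eqref{up1} we get $I_+\le CTI$ in either case.

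Next, for $t\ge\ell$,
$$
(\kappa(t)-k(0))_-\ge\tfrac12Y(t+T)-2Y(t).
$$
Indeed, if $k(t)\ge2k(0)$, the right side is negative. Otherwise, $k(0)$ exceeds the first entry of $\kappa(t)$ by at least $Y(t+T)-2Y(t)$, and the second entry by at least $k(0)/2\ge Y(t+T)/2$. We integrate and use $Y\le\omega$ on $[\ell,\ell+T]$ to obtain
$$
I_-\ge(\tfrac12e^{\al T}-2)I-C_T\,\omega .
$$
For large $T$ the factor $e^{\al T}$ dominates $T$, so $CI_+-cI_-\le C_T\omega$. This proves \eqref{up2}.

\medskip
\noindent{\bf Step 2: the lower barrier.} Assume $M(\infty)=0$ and let
\begin{align*}
K(t)&=(1-\al)\int_0^\infty k(t-s)e^{-(1-\al)s}ds\\
&=k(-\infty)+\int_\R b(s)\,(1-e^{(1-\al)(s-t)})_+\,ds .
\end{align*}
Since $e^{-\al s}k(t)\le k(t-s)\le k(t)$, we have $(1-\al)k\le K\le k$. Define
$$
\kappa(t)=\min\big\{K(t),\ 2e^{\al t}(M(t)-M(t+T))\big\}.
$$
Then $e^{-\al t}\kappa(t)$ lies between $1-\al$ and $2$ times $M(t)-M(t+T)$. Using $M(\infty)=0$ and \eqref{rel}, we find
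\begin{equation}\label{lo1}
\int_s^\infty\kappa e^{-\al t}dt\asymp\int_s^{s+T}M\,dt,\qquad
c\,a(-\ell)\le\int\kappa\rho\le C_T\,a(T+\ell),
\end{equation}
where the constants in the first relation do not depend on $T$. We claim that
\begin{equation}\label{lo2}
\int\kappa n\ge c_T\,b(T+\ell).
\end{equation}
Let $E=\{\kappa<K\}$, and note that
\begin{equation}\label{E}
M(t+T)\ge M(t)/2\quad\mbox{for }t\in\bar E .
\end{equation}

\emph{Case a): $E$ meets $[-T/2,\ell]$.} By \eqref{E}, $M\ge M(\ell)/2$ on $[\ell,T/2]$. Since $n$ can be negative only in $(-\ell,\ell)$, \eqref{lo1} gives, for large $T$,
$$
\int\kappa n\ge c(T/2-\ell)M(\ell)-Ck(\ell)\ge M(\ell)\ge c_T\,b(T+\ell).
$$

\emph{Case b): $E$ does not meet $[-T/2,\ell]$.} Let $t_1=\inf(E\cap(\ell,\infty))\in[\ell,\infty]$. Define $\tilde K$ like $K$, but with $k(\min\{t,t_1\})$ in place of $k(t)$. Then $\tilde K=K$ up to $t_1$, and with $E'=E\cap(-\infty,-T/2)$,
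$$
\int\kappa n=\int\tilde Kn+\int_{t_1}^\infty(\kappa-\tilde K)n-\int_{E'}(K-\kappa)n .
$$
By Lemma \ref{ker}, the first term equals
$$
\int_{-\infty}^{t_1}b\gamma\,ds\ge c\int_{-\infty}^{-\ell}b(s)e^{(1-\al)s}ds+c\int_\ell^{t_1}b(s)e^{-\al s}ds .
$$
The second term is absent if $t_1=\infty$. Otherwise $\tilde K\le k(t_1)$, and by \eqref{lo1} and \eqref{E} this term is at least $(cT-C)M(t_1)\ge M(t_1)$.

For the third term let $\ell'=\al^{-1}\log4$. If $t\in E$, then \eqref{E} gives $k(t+\ell')\ge2k(t)$, that is, $k(t)\le\int_t^{t+\ell'}b$. Hence
$$
\int_{E'}(K-\kappa)n\le C\int_{-\infty}^{\ell'-T/2}b(s)e^{(1+\al)s}ds
\le Ce^{-\al T}\int_{-\infty}^{-\ell}b(s)e^{(1-\al)s}ds .
$$
For large $T$ this is absorbed by the first term, and so
$$
\int\kappa n\ge c\int_\ell^{t_1}b(s)e^{-\al s}ds+M(t_1).
$$
If $t_1\ge T+\ell+1$, the integral over $[T+\ell,T+\ell+1]$ is at least $c_Tb(T+\ell)$. If not, $M(t_1)\ge M(T+\ell+1)\ge c_Tb(T+\ell)$. This proves \eqref{lo2}.

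\medskip
\noindent{\bf Step 3: scaling.} Fix $T$ and put $\xi=e^{-T-\ell}$. By \eqref{up1}--\eqref{lo2}, suitable constant multiples $U$ and $W$ of the two functions $S\kappa$ satisfy
\begin{align*}
v(\xi\delta)\le U&\le Cv(\delta/C), & LU&\le C_1\,g(\xi\delta),\\
C^{-1}v(C\delta)\le W&\le v(\xi\delta), & LW&\ge C_1^{-1}g(\xi\delta),
\end{align*}
with $C_1\ge1$. We apply this to $\lambda^{-1}m(\lambda r)$ instead of $m$. Then $v$ and $g$ become $v(\lambda r)$ and $\lambda^{2\al}g(\lambda r)$, and \eqref{rel} still holds. The choice $\lambda^{2\al}=1/(2C_1)$ gives (i), and $\lambda^{2\al}=C_1$ gives (ii).
\end{proof}

We now bound arbitrary solutions from above. The only information used near the boundary is their integrability.

\begin{proposition}\label{upper}
Assume \eqref{KO}, and let $u\in X$ satisfy $Lu\ge h(u)$ where $u>0$. Then $u\le U_m$ for every solution of \eqref{ode} with $m(0^+)>0$. Consequently $u\le C\bar m'(d/C)$.
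\end{proposition}

\begin{proof}
{\bf Step 1: an integrable majorant.} Take $j_0$ with $h(2^{j_0})>0$. For $\Lambda\ge1$ set
$$
\Psi(r)=2^{j_0}+\sum_{j\ge j_0}2^{j+1}\min\Big\{1,\frac{\Lambda r^{-1-2\al}}{h(2^j)}\Big\}.
$$
Then $\Psi(r)\le\Psi(r/2)\le8\Psi(r)$. The $j$-th term has integral $C\Lambda^\beta2^jh(2^j)^{-\beta}$ over $(0,\infty)$, so \eqref{KO} gives $\int_0^{e^{-t_0}}\Psi\le C_h\Lambda^\beta$. If $s>\Psi(r)$ and $2^j\le s<2^{j+1}$, the $j$-th minimum must be its second entry. Therefore
\begin{equation}\label{hPsi}
h(s)\ge\Lambda r^{-1-2\al}s/\Psi(r)\quad\mbox{for }s>\Psi(r).
\end{equation}
Let $V=S\kappa$ with $\kappa(t)=C_0e^{-(1-\al)t}\Psi(e^{-t})\chi_{\{t>t_0\}}$, where $C_0$ is chosen so that $V\ge\Psi(d)$. By \eqref{crude}, $|LV|\le C_h\Lambda^\beta d^{-1-2\al}$. For large $\Lambda$, \eqref{hPsi} and Kato's inequality show that $w=(u-V)_+$ satisfies
$$
Lw\ge\frac{\Lambda\,w}{2d^{1+2\al}\Psi(d)}\quad\mbox{in }\mathcal D'(\Omega).
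$$
Testing with $\phi_t$ and using \eqref{crude}, we get
$$
\int_\Omega w\,\rho(t-\sigma)\,dx\le C\Lambda^{-1}e^{-t}\Psi(e^{-t})\|w\|_{L^1}.
$$
Integration over $t>t_0$ gives $\|w\|_{L^1}\le C_h\Lambda^{\beta-1}\|w\|_{L^1}$. We fix $\Lambda$ large and conclude that $u\le V$.

\medskip
\noindent{\bf Step 2: comparison with $U_m$.} Let $V_j=S(\kappa\chi_{\{t>j\}})$. Then $V_j=V$ near $\partial\Omega$, $V_j\to0$ pointwise, and $|LV_j|\le\ep_jd^{-1-2\al}$ with $\ep_j\to0$. The function $z_j=u-U_m-V_j$ is negative near $\partial\Omega$. If it has a positive maximum at $x_j$, then $Lu\ge h(u)\ge g(\mu\delta)$ there, and Lemma \ref{MP} gives
$$
c\,z_j\,d^{-2\al}+\tfrac12g(\mu\delta)\le\ep_j\,d^{-1-2\al}\quad\mbox{at }x_j .
$$
By \eqref{glim} and $m(0^+)>0$, the points $x_j$ stay away from $\partial\Omega$ for large $j$. So $\max(z_j)_+\to0$, and $u\le U_m\le Cm'(d/C)$. Finally let $m(1)\downarrow\bar m(1)$.
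\end{proof}

Our last estimate is a lower bound. It does not follow from comparison, since a profile that is not fast may still have $\limsup_{r\to0}r^{1-\al}v(r)=\infty$.

\begin{proposition}\label{lower}
If $u$ is a very large solution and $m$ is a profile that is not fast, then $u\ge W_m\ge C^{-1}m'(Cd)$ in $\Omega$.
\end{proposition}

\begin{proof}
By comparison, $u\ge0$. Let $A>1$ be a large constant and write $R=Ar$. Since $\liminf_{r\to0}r^{1-\al}v(r)<\infty$, there are arbitrarily small $r$ with
\begin{equation}\label{strip}
u\ge v(r)\quad\mbox{in }\Omega\cap\{d<4R\}.
\end{equation}
For such an $r$ write $W_m=S\kappa$ and put $Z=S(\kappa\chi_{\{t<\log(\nu/r)-\ell\}})$. Then $0\le Z\le W_m$, and $Z=0$ where $\nu\delta\le r$, so $Z\le v(r)$. By Proposition \ref{bar} and \eqref{crude},
$$
LZ\ge h(Z)-Cm(r)d^{-1-2\al}.
$$
Since $Z\to W_m$ pointwise as $r\to0$, it suffices to prove that $Z\le u$.

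Suppose not. Then $Z-u$ has a positive maximum at a point $x$, and $D=d(x)\ge4R$ by \eqref{strip}. With $w=(u-Z)_+$, Lemma \ref{MP} gives
\begin{equation}\label{tail1}
P_D[w](x)\le-L(Z-u)(x)\le Cm(r)D^{-1-2\al}.
\end{equation}
Now let $z\in\Omega$ with $R<d(z)<2R$. We test the equation for $u$ with a standard cut-off function $\zeta$ of $B_{R/2}(z)$, for which $|L\zeta(y)|\le CR^N(R+|y-z|)^{-N-2\al}$. By \eqref{strip} this gives $P_R[u](z)\ge c\,g(r)$. Directly from \eqref{strip}, also $P_R[u](z)\ge cR^{-2\al}v(r)$. Hence, by \eqref{ode},
$$
P_R[u](z)\ge cR^{-2\al}\big(v(r)+r^{2\al}g(r)\big)=c\,\al A\,m(r)R^{-1-2\al}.
$$
On the other hand, \eqref{G1} gives
$$
P_R[Z](z)\le Cm(R)R^{-1-2\al}\le CA^\al m(r)R^{-1-2\al}.
$$
For large $A$ it follows that $P_R[w](z)\ge cA\,m(r)R^{-1-2\al}$. By \eqref{G2},
\begin{equation}\label{tail2}
P_D\big[P_R[w]\big](x)\ge cA\,m(r)R^{-2\al}D^{-1-2\al}.
\end{equation}
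For $R\le D$ we have
$$
\int_{\R^N}\frac{dz}{(D+|x-z|)^{N+2\al}(R+|z-y|)^{N+2\al}}\le\frac{CR^{-2\al}}{(D+|x-y|)^{N+2\al}} .
$$
This is clear if $|x-y|\le D$. Otherwise, split the integral according to which of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. So $P_D[P_R[w]]\le CR^{-2\al}P_D[w]$, and \eqref{tail1} and \eqref{tail2} give $A\le C$. This is false if $A$ was chosen large enough.
\end{proof}

\section{Proof of the existence results}

\begin{proof}[\bf Proof of Theorem \ref{T1} (Existence)]
Apply Theorem \ref{SS} to $W_m\le U_m$. The solution satisfies \eqref{rate} in all of $\Omega$. It is large because $v(0^+)=\infty$, and very large if $m$ is fast.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
If \eqref{KO} holds, take $m$ with $m(0^+)>0$. All solutions lie below $U_m$ by Proposition \ref{upper}, so Theorem \ref{SS} applied to $0\le U_m$ gives a maximal solution. If \eqref{KO} fails, all positive solutions of \eqref{ode} are profiles. By \eqref{infty}, the solutions just constructed tend to infinity everywhere as $m(1)\to\infty$.
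\end{proof}

By a change of variables, \eqref{SC} is equivalent to
\begin{equation}\label{SC2}
\int_0^\infty e^{-(1+\al)t}h(Be^{(1-\al)t})\,dt<\infty
\end{equation}
for one, and then for every, $B>0$. We also note that
\begin{equation}\label{fast}
\mbox{if $h(s)=O(s^{p^*})$ as $s\to\infty$, every profile with $k\to\infty$ is fast,}
\end{equation}
because then $\al k=a+b\le a+Ca^{p^*}$ for large $t$.

\begin{proof}[\bf Proof of Theorem \ref{T3} i), iii) and of sufficiency in ii)]
Assume \eqref{SC}. Given $B>0$, choose $t_1$ so that the integral in \eqref{SC2} over $(t_1,\infty)$ is less than $B/2$, and take the solution with $k(t_1)=B/2$. As long as $k\le B$, we have $k'\le e^{-(1+\al)t}h(Be^{(1-\al)t})$. Hence $B/2\le k<B$ for all $t\ge t_1$. This solution is a profile, so there is a large solution.

If \eqref{KO} also holds, $\bar m$ lies above all these profiles, so $r^{-\al}\bar m\to\infty$. By \eqref{SC} and monotonicity, $h(s)=o(s^{p^*})$. Thus $\bar m$ is fast by \eqref{fast}, and there is a very large solution.

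For iii) take $s_1=1$, $s_{j+1}\ge2s_j$ with $s_{j+1}^{2\al}\ge s_j^{p^*-1}$, and
$$
h(s)=\sum_{j\ge1}s_j^{p^*-1}(s-s_j)_+ .
$$
This function is convex and $O(s^{p^*})$. Since $h(2s_j)\ge s_j^{p^*}$, condition \eqref{SC} fails. Since $h(s_j)\le Cs_j^{1+2\al}$, condition \eqref{KO} fails, so every positive solution of \eqref{ode} is a profile. If $k$ were bounded, $b$ would be integrable. By \eqref{rel} we would have $b\to0$ and $a\to\al k(\infty)>0$, and the integrability of $b$ would give \eqref{SC2}. So all profiles are fast by \eqref{fast}. By \eqref{infty} they yield infinitely many very large solutions.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} (existence in ii) and iii))]
We use the barriers of \cite{CFQ}, keeping track of the constant. Let $V_\tau\in C^2(\Omega)$ be positive and equal to $d^\tau$ near $\partial\Omega$. Rescale by $d(x)$ around $x$ and let $x\to\partial\Omega$. In suitable coordinates, $V_\tau$ converges to $y_N^\tau\chi_{\{y_N>0\}}$ almost everywhere, and in $C^2$ near the base point. By \eqref{G1}, the region $d<\ep d(x)$ contributes $O(\ep^{1+\tau})$ to the rescaled integral. Since $\tau-2\al=\tau p$, dominated convergence gives
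$$
LV_\tau=(A_p^{p-1}+o(1))\,d^{\tau p}.
$$
Let $0<B_1<A_p<B_2$ with $B_2^p-A_p^{p-1}B_2>\limsup_{x\to\partial\Omega}d^{-\tau p}f_+$. Then $B_1V_\tau-\lambda\chi_\Omega$ is a sub-solution and $B_2V_\tau+\lambda\chi_\Omega$ is a super-solution in a boundary strip independent of $\lambda\ge0$. For large $\lambda$ the same holds in all of $\Omega$. Theorem \ref{SS} gives a solution with
\begin{equation}\label{B12}
B_1\le\liminf_{x\to\partial\Omega}d^{-\tau}u\le\limsup_{x\to\partial\Omega}d^{-\tau}u\le B_2 .
\end{equation}
It is very large because $\tau<\al-1$.
\end{proof}

\section{Proof of the uniqueness results}

From here on constants may depend on $h$ and on the solutions considered. If $h$ is convex on $[0,\infty)$, then $h(s)/s$ is nondecreasing, and every positive solution of \eqref{ode} satisfies
\begin{equation}\label{doub}
v(r/\lambda)\le\lambda^{1+2\al}v(r),\qquad\lambda\ge1 .
\end{equation}
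Indeed, for $s=\lambda^{1+2\al}v(r)$ we have
$$
s+(r/\lambda)^{2\al}h(s)\ge\al\lambda\, m(r)/r\ge\al\lambda\, m(r/\lambda)/r .
$$

\begin{lemma}\label{sep}
Let $h$ be convex on $[0,\infty)$, and let $m_1\le m_2$ be fast profiles with $m_2/m_1$ bounded near $0$. Then $m_1=m_2$.
\end{lemma}

\begin{proof}
For each profile put $\eta=b/a=e^{-2\al t}h(v)/v$ and $\theta=1/(1+\eta)$. Then
$$
\theta=\frac{e^{-t}v}{\al M},\qquad(\log M)'=-\al\theta,\qquad(\log k)'=\al(1-\theta).
$$
Suppose that $\lambda=m_2(1)/m_1(1)>1$. Since $v_2\ge v_1$, we have $\theta_2\le\theta_1$, so $M_2\ge\lambda M_1$ for $t\ge0$. Fix $0<s<\log\lambda$ and set $\tilde M(t)=e^sM_1(t+s)$ and $\tilde\theta(t)=\theta_1(t+s)$. Then $M_1\le\tilde M\le\lambda^{-1}e^sM_2$ for $t\ge0$.

If $v_2(e^{-t})\ge v_1(e^{-t-s})$, then $\eta_2(t)\ge e^{2\al s}\eta_1(t+s)$. If not, $\theta_2(t)\le\lambda^{-1}e^s\tilde\theta(t)$. In both cases
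$$
\big(\log(M_2/\tilde M)\big)'=\al(\tilde\theta-\theta_2)\ge c\,\tilde\theta(1-\tilde\theta).
$$
As $M_2/\tilde M$ is bounded, $\int^\infty\theta_1(1-\theta_1)\,dt<\infty$.

The function $e^{2\al t}\eta_1$ is nondecreasing. So whenever $\eta_1$ descends from $1$ to $1/2$, it spends a time at least $(\log2)/(2\al)$ between these values, and this can happen only finitely often. Thus either $\eta_1\ge1/2$ for all large $t$, or $\eta_1\le1$ for all large $t$. In the first case $\int^\infty\theta_1<\infty$, so $m_1(0^+)>0$. In the second $\int^\infty(1-\theta_1)<\infty$, so $k_1$ is bounded. Neither is possible for a fast profile.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1} (Uniqueness)]
Suppose that the very large solution is unique, and let $m_1\le m_2$ be fast profiles. That solution satisfies \eqref{rate} for both. By \eqref{doub}, $v_2\le Cv_1$ near $0$, so $m_2\le Cm_1$ there. Lemma \ref{sep} gives $m_1=m_2$.

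Conversely, suppose that there is exactly one fast profile. Any profile above a fast one is fast. So, by Lemma \ref{ODE}, \eqref{KO} holds and the fast profile is $\bar m$. Let $\bar u$ be the maximal solution, which is very large. We apply Proposition \ref{lower} to the profiles $m<\bar m$ and let $m\uparrow\bar m$. With Proposition \ref{upper} and \eqref{doub}, this gives $\vartheta\in(0,1)$ such that
\begin{equation}\label{theta}
u\ge C^{-1}\bar m'(Cd)\ge\vartheta\bar u\quad\mbox{for every very large solution }u .
\end{equation}
We finish with a convexity argument due to Marcus and V\'eron \cite{MV}. Let $u$ be very large, and put $z_\lambda=\bar u-\lambda(\bar u-u)$ for $\lambda\ge1$. Suppose that $z_\lambda\ge\vartheta\bar u/2$, which is true for $\lambda=1$. By convexity,
$$
Lz_\lambda=\lambda h(u)-(\lambda-1)h(\bar u)\le h(z_\lambda),
$$
and $\vartheta\bar u/2$ is a sub-solution. A solution between these two functions is very large, so $z_\lambda\ge\vartheta\bar u$ by \eqref{theta}. Hence $z_{\lambda+\vartheta/2}\ge\vartheta\bar u/2$. By induction $z_\lambda\ge0$ for arbitrarily large $\lambda$, which forces $u=\bar u$.
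\end{proof}

The next lemma does not use convexity.

\begin{lemma}\label{reg}
$(i)$ Under (H3), every profile satisfies $a\asymp k$ for large $t$.

$(ii)$ Under (H3$^*$), every fast profile satisfies $b\asymp k$ for large $t$. Moreover, $\varrho=r\,m(r)^{-\beta}$ is an increasing function of $r$ with $\varrho(0^+)=0$, and for small $r$
\begin{equation}\label{rho}
h(v)\asymp\varrho^{-1-2\al},\qquad m^{1-\beta}\asymp\int_0^\varrho v\,d\varrho .
\end{equation}
\end{lemma}

\begin{proof}
(i) Since $a+b=\al k$, we may assume $a(t)\le b(t)$. For $s>t$ we then have $b(s)\le\al k(s)\le2e^{\al(s-t)}b(t)$, that is, $g(e^{-s})\le2e^{(1+2\al)(s-t)}g(e^{-t})$. By (H3), $v(e^{-s})\le Ce^{(1+2\al)(s-t)/q}v(e^{-t})$. As $q>1+2\al$,
$$
M(t)=\int_t^\infty e^{-s}v(e^{-s})\,ds\le Ce^{-t}v(e^{-t}),
$$
which says that $k(t)\le Ca(t)$.

(ii) We may assume $b(t)\le a(t)$. Take $t_1>t$ with $k(t_1)=2k(t)$. For $s\in[t,t_1]$ we have $a(s)\le4a(t)$, that is, $v(e^{-s})\le4e^{(1-\al)(s-t)}v(e^{-t})$. By (H3$^*$), $b(s)\le Ce^{-(1-\al)(p^*-q)(s-t)}b(t)$. Hence $k(t)=\int_t^{t_1}b\le Cb(t)$. This is also the first relation in \eqref{rho}.

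Finally, $\varrho'=m^{-\beta}(1-\beta rv/m)\asymp m^{-\beta}$, and $\varrho(0^+)=0$ because $m\ge cr^\al$ near $0$. Integrating $v\varrho'\asymp m^{-\beta}m'$ gives the second relation.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3} ii) (Uniqueness)]
Let $m_1\le m_2$ be fast profiles. By Theorem \ref{T1}, whose non-existence part is proved independently in Section \S6, and by Lemma \ref{sep}, it suffices to show that $m_2\le Cm_1$ near $0$.

Under (H3), Lemma \ref{reg} gives $k_2'/k_1'=h(v_2)/h(v_1)\ge c(k_2/k_1)^q$ for large $t$. Integrating $k_2^{-q}k_2'\ge ck_1^{-q}k_1'$ over $(t,\infty)$, we get $k_2\le Ck_1$.

Under (H3$^*$), the inverse $h^{-1}$ on $(0,\infty)$ is positive and concave. So \eqref{rho} gives
$$
m_i^{1-\beta}\asymp\int_0^{\varrho_i}h^{-1}(y^{-1-2\al})\,dy,\qquad i=1,2.
$$
Since $\varrho_2(r)\le\varrho_1(r)$, we obtain $m_2\le Cm_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} ii) and iii) (conclusion)]
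Under (H2) the very large solution is unique by Theorem \ref{T3}, so it is the maximal solution. It satisfies \eqref{B12} for all $B_1<A_p<B_2$, which proves ii). We also have $\bar m=cr^{1+\tau}$, because this function is a fast profile for a suitable $c>0$.

For iii), let $u_0$ be the solution in \eqref{B12} and let $u$ be any solution. The function $w=(u-u_0)/2$ satisfies $Lw\ge w^p$ where $w>0$. By Proposition \ref{upper}, $u\le Cd^\tau$. So any two solutions $u_1,u_2$ as in iii) are comparable to $d^\tau$ near $\partial\Omega$. We show that $u_2\le u_1$ with a local barrier, in the spirit of \cite[Section 5]{CFQ}.

Let $Q=p(u_1)_+^{p-1}\le Cd^{-2\al}$ and $Z=u_1+\lambda\chi_\Omega$. Near $\partial\Omega$ we have $-LZ+QZ\ge f+(p-1)u_1^p$. Hence, for large $\lambda$,
$$
Z\asymp d^\tau\quad\mbox{and}\quad-LZ+QZ\ge cd^{\tau-2\al}\quad\mbox{in }\Omega .
$$
Suppose that $s=\sup_\Omega(u_2-u_1)/Z>0$, and put $Y=Z-(u_2-u_1)/s$. Then $Y\ge0$ and $\inf_\Omega Y/Z=0$. Where $Y<Z$ we have $h(u_2)-h(u_1)\ge Q(u_2-u_1)$, so $-LY+QY\ge cd^{\tau-2\al}$. Thus there is $\ep_0>0$ with $-LY\ge\frac c2d^{\tau-2\al}$ wherever $Y\le\ep_0d^\tau$.

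Given $x_0\in\Omega$, let $\zeta$ be $\ep d(x_0)^\tau$ times a standard cut-off function of $B_{d(x_0)/2}(x_0)$. Then $|L\zeta|\le C\ep d(x_0)^{\tau-2\al}$. For small $\ep$, independent of $x_0$, Lemma \ref{MP} shows that $\zeta-Y$ has no positive maximum. Hence $Y(x_0)\ge\ep d(x_0)^\tau$, contradicting $\inf Y/Z=0$. Exchanging $u_1$ and $u_2$ completes the proof.
\end{proof}

\section{Proof of the non-existence results}

\begin{proof}[\bf Proof of Theorem \ref{T1} (Nonexistence)]
If there is no profile, Lemma \ref{ODE} shows that \eqref{KO} holds and $\bar m\equiv0$. By Proposition \ref{upper}, every solution with $f=0$ is nonpositive. By Lemma \ref{red}, every solution of \eqref{eq} is bounded from above.

Now let $u$ be a very large solution. If \eqref{KO} holds, then $u\le C\bar m'(d/C)$, so $\bar m$ is a fast profile. If \eqref{KO} fails, all positive solutions of \eqref{ode} are profiles. If none were fast, Proposition \ref{lower} would give $u\ge C^{-1}m'(Cd)$ for all of them, contradicting \eqref{infty}.
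\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3} ii) (necessity)]
Under (H3), condition \eqref{KO} is automatic. If there is a large solution, there is a profile. By Lemma \ref{reg} there is $B>0$ with $v(e^{-t})\ge Be^{(1-\al)t}k(t)/k(0)$ for large $t$. Then (H3) gives
$$
k'(t)\ge c\,k(t)^q\,e^{-(1+\al)t}h(Be^{(1-\al)t}).
$$
Since $k^{-q}k'$ is integrable at infinity, \eqref{SC2} holds, and hence so does \eqref{SC}.

Under (H3$^*$), condition \eqref{SC} is automatic. If there is a very large solution, there is a fast profile. By \eqref{rho}, its derivative $v$, regarded as a function of $\varrho$, satisfies the hypotheses of Lemma \ref{ODE} (i). So \eqref{KO} holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} i)]
For $p\ge p^*$, (H3) holds and \eqref{SC} fails, so there is no profile. If $u$ solves the problem with $f=0$, so does $-u$, and both are nonpositive. Hence $u=0$. Lemma \ref{red} gives the statement for general $f$.
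\end{proof}

\end{document}
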